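# A short proof of mixing and stabilization by transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gess and Yaroslavtsev proved that nondegenerate divergence-free transport noise on a compact manifold mixes exponentially, uniformly in the diffusivity, and stabilizes a parabolic equation at a rate proportional to the square of the noise amplitude. We give a short proof of both results under weaker hypotheses. A compactness argument gives a Poincaré inequality on $M\times M$, and an energy estimate turns it into decay of correlations. The proof needs no stochastic flows, Lyapunov exponents, Harnack inequalities or Harris theorem.

## 1. Introduction

### 1.1. Setting

Let $M$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d\ge2$. Vector fields act on functions as derivations. Let $\sigma_1,\sigma_2,\dots$ and $\chi_1,\dots,\chi_\ell$ be smooth divergence-free vector fields, with $T=\sum_m\chi_m^2$ elliptic. Let $W^k$ be independent Brownian motions. We study

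$$du+\sum_k\sigma_ku\circ dW^k=\kappa Tu\,dt,\qquad 0\le\kappa\le1. \tag{1}$$

A diffeomorphism $g$ of $M$ acts on $M^2=M\times M$ and on the unit tangent bundle $SM$ by

$$g(x,y)=(gx,gy),\qquad \hat g(x,v)=\Big(gx,\frac{Dg(x)v}{|Dg(x)v|}\Big).$$

The flow $e^{t\sigma_k}$ therefore induces flows on $M^2$ and $SM$. Their generators are

$$Z_k=\big(\sigma_k(x),\sigma_k(y)\big),\qquad \hat\sigma_k=\big(\sigma_k(x),\ \nabla_v\sigma_k-(v\cdot\nabla_v\sigma_k)v\big).$$

We assume the following.

- **(A)** The $Z_k$ span the tangent space at every point of $N=\{(x,y)\in M^2:x\ne y\}$.
- **(B)** The $\hat\sigma_k$ span the tangent space at every point of $SM$.
- **(C₀)** The series $a=\sum_k\sigma_k\otimes\sigma_k$ converges pointwise to a $C^1$ tensor field on $M$.

Conditions (A) and (B) are those of Gess and Yaroslavtsev [GY]. Their condition (C) consists of several summability and Hölder assumptions. One of them is $\sum_k\|\sigma_k\|_{C^1}^2<\infty$, which already implies (C₀).

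We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product on $M$ or $M^2$. Let $(e_j)$ be an orthonormal basis of the mean-zero space $L^2_0(M)$ with $(1-\Delta)e_j=\mu_je_j$ and $\mu_j$ nondecreasing. For mean-zero $f$, set $\|f\|_{H^s}^2=\sum_j\mu_j^s\langle f,e_j\rangle^2$. Constants $C$ depend only on $M$ and the vector fields.

As in [GY], a *solution* is an adapted process with continuous paths in $L^2$, with $\mathbb E\int_0^t\|u_r\|_{H^1}^2dr<\infty$ for all $t$, that satisfies the Itô form of (1) in $H^{-1}$:

$$du=Lu\,dt-\sum_k\sigma_ku\,dW^k,\qquad L=\kappa T+\tfrac12\sum_k\sigma_k^2=\kappa T+\tfrac12\operatorname{div}(a\nabla\,\cdot\,). \tag{2}$$

### 1.2. Results

**Theorem 1.** *Assume (A), (B) and (C₀). There exist $\lambda>0$ and random variables $K_\kappa,K'_\kappa\ge1$, with second moments bounded uniformly in $\kappa$, such that the following holds. Every solution of (1) with $u_0\in L_0^2(M)$ satisfies, almost surely and for all $t\ge0$,*

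$$\|u_t\|_{H^{-s}}\le\big(K_\kappa e^{-\lambda t}\big)^{s/(2d)}\|u_0\|_{H^s}\qquad(0\le\kappa\le1,\ \ 0<s\le2d), \tag{3}$$

$$\|u_t\|\le\kappa^{-1/2}\big(K'_\kappa e^{-\lambda t}\big)^{1/(4d)}\|u_0\|\qquad(0<\kappa\le1). \tag{4}$$

*The variables $K_\kappa$ and $K_\kappa'$ do not depend on $u_0$ or $s$.*

In the notation of [GY], this reads as follows.

**Corollary 2.** *Let $\gamma_0=\lambda/(4d)$ and $0<\gamma\le\gamma_0$.*

*(i) Stabilization. For $A\ge1$ there are random variables $D^{A,\gamma}$, with $\sup_{A\ge1}\mathbb E(D^{A,\gamma})^p<\infty$ for $0<p\le8d\gamma_0/\gamma$, such that for every $c\in\mathbb R$ each mean-zero solution of*

$$dv+A\sum_k\sigma_kv\circ dW^k=(T+c)v\,dt$$

*satisfies, almost surely and for all $t\geq0$,*

$$\|v_t\|\le A\,D^{A,\gamma}e^{(c-\gamma A^2)t}\|v_0\|.$$

*(ii) Mixing. Fix $0<s\le2d$. For $0\le\kappa\le1$ there are random variables $D_{\kappa,\gamma}\ge1$, with $\sup_\kappa\mathbb ED_{\kappa,\gamma}^p<\infty$ for $0<p\le8d\gamma_0/(\gamma s)$, such that each mean-zero solution of (1) satisfies, almost surely and for all $t\geq0$,*

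$$\|u_t\|_{H^{-s}}\le D_{\kappa,\gamma}e^{-\gamma st}\|u_0\|_{H^s}.$$

Part (i) contains [GY, Theorem 1.1], which has prefactor $A^2$ and moments $p<9d\gamma_0/(4\gamma)$. The mean-zero assumption is implicit in that statement and explicit in its proof. It is necessary, since $v_t=e^{ct}$ is a solution.

Part (ii) contains [GY, Theorem 1.2], which has small $\kappa$, exponents $s<1+\beta/2\le3/2$ and moments $p<9d\gamma_0/(2\gamma s)$. Here $\beta$ is the Hölder exponent in their condition (C).

### 1.3. Earlier proofs and what is new

The proof in [GY] builds on Baxendale–Stroock [BS], Dolgopyat–Kaloshin–Koralov [DKK] and Bedrossian–Blumenthal–Punshon-Smith [BBP]. It first shows that the top Lyapunov exponent is positive, using Baxendale's criterion. It then constructs an eigenfunction of a twisted semigroup on $SM$ and turns it into a Lyapunov function for the two-point motion. Finally it perturbs in $\kappa$, proves Harnack inequalities and applies Harris' theorem.

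Later general methods use Harris' theorem [CIS], pseudodifferential operators [BFP, DD], or stability of mixing under perturbation [ACF]. They take an expansion, drift or mixing estimate as input, and this still has to be derived from (A) and (B).

Elementary proofs are known for special translation-invariant noises.

- Coti Zelati, Drivas and Gvalani [CDG] treat self-similar isotropic fields.
- Rowan [R] treats the Kraichnan model on the torus by an energy estimate for the two-point correlation. He bounds its diffusion matrix below by a multiple of $|x-y|^2$ and applies a weighted Poincaré inequality.
- Luo, Tang and Zhao [LTZ] prove mixing and stabilization for radially symmetric Fourier noise on the torus, using a discrete Poincaré-type inequality.

Navarro-Fernández and Seis [NS] also use a two-point energy method, for a random cellular flow.

We follow this energy approach. The obstacle in the general case is that (B) concerns only the direction of an infinitesimal separation and not its length. It therefore does not supply a pointwise bound like Rowan's.

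**The new ingredient is Proposition 3**, a direct deterministic proof of the required Poincaré inequality from (A) and (B). It replaces all the steps of [GY] listed above. Uniformity in $\kappa$ is then automatic, because diffusion only adds a nonnegative term to the Dirichlet form. As in [GY], the rate is not explicit.

Two further ideas are borrowed. Passing from almost invariant functions to an invariant measure on directions goes back to Furstenberg [F], and is familiar from proofs of relative property (T). Summing correlations over an eigenbasis, and deducing dissipation from mixing, follow the pattern of [BBP, GY].

## 2. A Poincaré inequality on $M\times M$

**Proposition 3.** *Under (A) and (B) there is $\lambda>0$ such that*

$$\sum_k\|Z_kF\|^2\ge8\lambda\|F\|^2\qquad\text{for all mean-zero }F\in H^1(M^2).$$

*Proof.* Let $G$ be the group of volume-preserving diffeomorphisms generated by the flows $e^{t\sigma_k}$. By (A), (B) and the inverse function theorem, its orbits in $N$ and in $SM$ are open. Both spaces are connected because $d\ge2$. Hence $G$ acts transitively on both.

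Suppose the inequality fails. Then there are mean-zero $F_n\in H^1(M^2)$ with $\|F_n\|=1$ and $\sum_k\|Z_kF_n\|^2\to0$. Volume preservation gives $\|F\circ e^{t\sigma_k}-F\|\le|t|\,\|Z_kF\|$. By the triangle inequality, $\|F_n\circ g-F_n\|\to0$ for each $g\in G$, and so

$$\|F_n^2\circ g-F_n^2\|_{L^1}\le2\|F_n\circ g-F_n\|\to0. \tag{5}$$

*Step 1: the probability measures $F_n^2\,dx\,dy$ concentrate on the diagonal.* By (A), $\nabla F_n\to0$ in $L^2_{\rm loc}(N)$. By Rellich's theorem, a subsequence converges strongly in $L^2_{\rm loc}(N)$ and weakly in $L^2(M^2)$. The limit is constant because $N$ is connected, and it has mean zero. It is therefore zero, so along this subsequence

$$\int_{\operatorname{dist}(x,y)\ge\delta}F_n^2\to0\qquad\text{for every }\delta>0. \tag{6}$$

*Step 2: their directions give an invariant measure on $SM$.* Define a Borel map $\pi:M^2\to SM$ as follows. Put $\pi(x,\exp_x(rv))=(x,v)$ when $|v|=1$ and $r>0$ is less than the injectivity radius. Let $\pi$ be constant elsewhere. Since $SM$ is compact, a further subsequence of the measures $\pi_*(F_n^2\,dx\,dy)$ converges weakly to a probability measure $\nu$.

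Fix $g\in G$ and $\psi\in C(SM)$. Taylor's formula gives, uniformly on $SM$,

$$\exp_{gx}^{-1}\big(g\exp_x(rv)\big)=r\,Dg(x)v+O(r^2).$$

Thus the bounded function $\psi\circ\hat g\circ\pi-\psi\circ\pi\circ g$ on $N$ tends to zero uniformly as $\operatorname{dist}(x,y)\to0$. Using (6), then a change of variables, then (5), we get

$$\int\psi\circ\hat g\,d\nu=\lim_n\int(\psi\circ\pi\circ g)\,F_n^2=\lim_n\int(\psi\circ\pi)\,(F_n^2\circ g^{-1})=\int\psi\,d\nu.$$

So $\nu$ is $G$-invariant.

*Step 3: an invariant measure makes $G$ uniformly Lipschitz.* Write $\nu=\rho\,dx\,dv$, where $dx\,dv$ is the Liouville measure and $\rho\geq0$ is a distribution. Invariance gives $\hat\sigma_k^*\rho=0$ for every $k$, where $*$ denotes the formal adjoint. By (B) and compactness, the operator $\sum_{k\le k_0}\hat\sigma_k\hat\sigma_k^*$ is elliptic for some finite $k_0$. It has smooth coefficients and annihilates $\rho$, so $\rho$ is smooth.

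For an invertible matrix $B$, polar coordinates show that $v\mapsto Bv/|Bv|$ has Jacobian $|\det B|\,|Bv|^{-d}$ on the unit sphere. Since $g$ preserves volume, $\hat g$ has Jacobian $|Dg(x)v|^{-d}$. The invariance of $\nu$ therefore reads

$$\rho\big(\hat g(x,v)\big)=|Dg(x)v|^d\,\rho(x,v).$$

As $\rho\not\equiv0$ and $G$ is transitive on $SM$, this shows that $\rho>0$ everywhere. Consequently

$$|Dg(x)v|^d\le\frac{\max\rho}{\min\rho}\qquad\text{for all }g\in G,\ (x,v)\in SM.$$

All elements of $G$ thus have a common Lipschitz constant. But $G$ is transitive on $N$, so it maps arbitrarily close pairs of points to one fixed pair. This is a contradiction. ∎

## 3. Decay of correlations

We use two textbook facts about a Gelfand triple of Hilbert spaces $V\subset H\subset V^*$ [LR, Theorems 4.2.4 and 4.2.5].

*Well-posedness.* Let $L:V\to V^*$ and $(B_k):V\to\ell^2(H)$ be bounded linear maps with $2\langle Lf,f\rangle+\sum_k\|B_kf\|^2\le-\delta\|f\|_V^2$ for some $\delta>0$. Then $du=Lu\,dt+\sum_kB_ku\,dW^k$ has a unique solution for each square-integrable $\mathcal F_0$-measurable initial value in $H$.

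*Itô's formula.* Suppose $dw=b\,dt+\sum_kh_k\,dW^k$ with $w_0\in L^2(\Omega;H)$. Suppose also that $w$, $b$ and $(h_k)$ are progressively measurable and square integrable on each $\Omega\times[0,t]$, with values in $V$, $V^*$ and $\ell^2(H)$ respectively. Then

$$d\|w\|^2=\Big(2\langle b,w\rangle+\sum_k\|h_k\|^2\Big)dt+2\sum_k\langle h_k,w\rangle\,dW^k. \tag{7}$$

Equation (2) conserves the mean, so we take $H=L^2_0(M)$ and $V=H^1\cap H$. Put

$$q(f,h)=\sum_m\langle\chi_mf,\chi_mh\rangle,\qquad q(f)=q(f,f).$$

Ellipticity and the usual Poincaré inequality give $\|f\|_{H^1}^2\le Cq(f)$ on $V$. Since the vector fields are divergence-free,

$$\langle\sigma_kf,f\rangle=0,\qquad 2\langle Lf,f\rangle+\sum_k\|\sigma_kf\|^2=-2\kappa q(f).$$

Thus (2) is well posed for $\kappa>0$. For every $\kappa\geq0$, formula (7) shows that solutions satisfy, almost surely,

$$\|u_t\|^2+2\kappa\int_0^tq(u_r)\,dr=\|u_0\|^2. \tag{8}$$

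**Lemma 4.** *For $0<\kappa\le1$ and deterministic $u_0\in L^2_0(M)$ and $h\in L^2(M)$,*

$$\mathbb E\langle u_t,h\rangle^2\le e^{-4\lambda t}\|u_0\|^2\|h\|^2.$$

*Proof.* Let $F_t(x,y)=\mathbb E[u_t(x)u_t(y)]$. It has mean zero. By (8) and the bound $\|f\otimes f\|_{H^1}\le C\|f\|\,\|f\|_{H^1}$, it lies in $L^2(0,\infty;H^1(M^2))$.

Write $\chi_m^x$ and $\chi_m^y$ for $\chi_m$ acting on the first and second variable, and define

$$\mathcal E(F,\Phi)=\frac12\sum_k\langle Z_kF,Z_k\Phi\rangle+\kappa\sum_m\Big(\langle\chi_m^xF,\chi_m^x\Phi\rangle+\langle\chi_m^yF,\chi_m^y\Phi\rangle\Big).$$

This form is bounded on $H^1(M^2)$, because $\sum_k|\sigma_k|^2=\operatorname{tr}a$ is bounded.

For smooth $f_1,f_2$, apply the Itô product rule to $\langle u_t,f_1\rangle\langle u_t,f_2\rangle$. By (8) the stochastic integrals are martingales. Taking expectations and integrating by parts gives, for almost every $t$,

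$$\frac d{dt}\langle F_t,f_1\otimes f_2\rangle=\Big\langle F_t,\ Lf_1\otimes f_2+f_1\otimes Lf_2+\sum_k\sigma_kf_1\otimes\sigma_kf_2\Big\rangle=-\mathcal E(F_t,f_1\otimes f_2).$$

Such products span a dense subspace of $H^1(M^2)$, so $\partial_tF=-\mathcal E(F,\cdot)$ in $L^2(0,\infty;H^{-1}(M^2))$. The deterministic case of (7) and Proposition 3 now give

$$\frac d{dt}\|F_t\|^2=-2\mathcal E(F_t,F_t)\le-\sum_k\|Z_kF_t\|^2\le-8\lambda\|F_t\|^2.$$

Hence $\|F_t\|\le e^{-4\lambda t}\|u_0\|^2$. Finally, $\mathbb E\langle u_t,h\rangle^2=\langle F_t,h\otimes h\rangle\le\|F_t\|\,\|h\|^2$. ∎

## 4. Proof of Theorem 1 and Corollary 2

### Mixing for $\kappa>0$

Let $S_te_i$ be the solution starting from $e_i$. Apply (8) to finite rational combinations of the $e_i$. It shows that, outside one null set, every $S_t$ extends to a linear contraction of $L^2_0(M)$. By linearity and (8), the solution with any bounded $\mathcal F_0$-measurable initial value $u_0$ in $L_0^2(M)$ is $S_tu_0$.

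Put $Y^{ij}_t=e^{\lambda t}\langle S_te_i,e_j\rangle$. By (2),

$$dY_t^{ij}=e^{\lambda t}\langle S_te_i,(\lambda+L)e_j\rangle\,dt+\sum_ke^{\lambda t}\langle S_te_i,\sigma_ke_j\rangle\,dW^k.$$

Each coefficient has the form $e^{\lambda t}\langle S_te_i,h\rangle$. By Lemma 4, its $L^2(\Omega)$ norm is at most $e^{-\lambda t}\|h\|$. Minkowski's and Doob's inequalities give

$$\Big\|\sup_{t\ge0}|Y^{ij}_t|\Big\|_{L^2(\Omega)}\le1+\frac{\|(\lambda+L)e_j\|}{\lambda}+2\Big(\frac1{2\lambda}\sum_k\|\sigma_ke_j\|^2\Big)^{1/2}\le C\|e_j\|_{H^2}=C\mu_j,$$

where the second inequality uses (C₀). Define

$$K_\kappa^2=1+\sum_{i,j}(\mu_i\mu_j)^{-2d}\sup_{t\ge0}|Y_t^{ij}|^2.$$

Weyl's law $\mu_j\asymp j^{2/d}$ and $d\geq2$ give $\sum_j\mu_j^{2-2d}<\infty$. Hence $\mathbb EK_\kappa^2\le C$.

Expanding in the basis $(e_j)$ and using Cauchy–Schwarz, we get

$$|\langle S_tf,h\rangle|\le K_\kappa e^{-\lambda t}\|f\|_{H^{2d}}\|h\|_{H^{2d}}.$$

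Thus $\|S_t\|_{H^{2d}\to H^{-2d}}\le K_\kappa e^{-\lambda t}$, while $\|S_t\|_{L^2\to L^2}\le1$. Interpolation between these weighted $\ell^2$ spaces gives (3).

### Mixing for $\kappa=0$

Let $u$ be a solution with $\kappa=0$. Let $u^\kappa$ be the solution with $\kappa>0$, the same noise and the same initial value. Formula (7), applied to the difference, gives

$$\|u_t^\kappa-u_t\|^2=-2\kappa\int_0^tq(u_r^\kappa,u_r^\kappa-u_r)\,dr\le\frac\kappa2\int_0^tq(u_r)\,dr.$$

So almost surely $u_t^{1/n}\to u_t$ in $L^2$ for all $t$. Therefore (3) holds with $K_0=\liminf_nK_{1/n}$. Fatou's lemma gives $\mathbb EK_0^2\le C$.

### Dissipation

Let $\kappa>0$. By (8), $\|u_t\|$ is nonincreasing and

$$\int_0^\infty\|u_r\|_{H^1}^2\,dr\le C\kappa^{-1}\|u_0\|^2. \tag{9}$$

The variable $K_\kappa$ is a measurable function of the noise. Let $K^\tau$ be the same function of the shifted noise $W_{\tau+\cdot}-W_\tau$, and put $\bar K=\int_0^1K^\tau d\tau$. Each $K^\tau$ has the law of $K_\kappa$. Thus $\bar K\ge1$ and $\mathbb E\bar K^2\le C$.

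The process $u_{\tau+\cdot}$ solves the equation with the shifted noise. We apply the operator bound behind (3) to it, with $s=1$. By Fubini's theorem, almost surely, for almost every $\tau\in[0,1]$ and all $t\ge1$,

$$\|u_t\|_{H^{-1}}\le\big(K^\tau e^{-\lambda(t-1)}\big)^{1/(2d)}\|u_\tau\|_{H^1}.$$

Integrate over $\tau$. The Cauchy–Schwarz inequality, Jensen's inequality and (9) give

$$\|u_t\|_{H^{-1}}\le C\kappa^{-1/2}\big(\bar Ke^{-\lambda t}\big)^{1/(2d)}\|u_0\|\qquad(t\ge1).$$

For $t\ge2$, monotonicity and a second use of (9) yield

$$\|u_t\|^2\le\int_{t-1}^t\|u_r\|_{H^{-1}}\|u_r\|_{H^1}\,dr\le C\kappa^{-1}\big(\bar Ke^{-\lambda t}\big)^{1/(2d)}\|u_0\|^2.$$

For $t\le2$ the final bound follows from $\|u_t\|\le\|u_0\|$, after increasing $C$. This proves (4) with $K'_\kappa=C^{2d}\bar K$, and completes the proof of Theorem 1. ∎

### Proof of Corollary 2

By (8), both (3) and (4) also hold with the factor in front of the norm of $u_0$ replaced by $1$. Since $\min(1,b)\le b^\theta$, we may raise these factors to any power $\theta\in(0,1]$.

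In (3), take $\theta=2d\gamma/\lambda$. This gives (ii) with $D_{\kappa,\gamma}=K_\kappa^{\gamma s/\lambda}$.

In (4), take $\theta=4d\gamma/\lambda$. This gives

$$\|u_t\|\le\kappa^{-1/2}(K'_\kappa)^{\gamma/\lambda}e^{-\gamma t}\|u_0\|.$$

If $v$ is as in (i), then $u_t=e^{-ct/A^2}v_{t/A^2}$ solves (1) with $\kappa=A^{-2}$ and Brownian motions $AW^k_{t/A^2}$. So (i) holds with $D^{A,\gamma}=(K'_{A^{-2}})^{\gamma/\lambda}$, computed from this rescaled noise.

Both moment ranges follow from the second moment bounds in Theorem 1 and the identity $2\lambda=8d\gamma_0$. ∎

## 5. Two further consequences

Neither of these is needed for the proof above.

**Hörmander conditions.** Theorem 1 remains true if (A) and (B) only require the vector fields *and their iterated Lie brackets* to span. This contains [GY, Theorem 6.1].

Conditions (A) and (B) were used only in Proposition 3. To adapt its proof, we use three classical facts about finitely many smooth vector fields $X_k$ that span, together with their brackets, on an open set $U$:

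- The orbits of their flows in $U$ are open (Chow–Rashevskii).
- The operator $\sum_kX_k^2$, plus any smooth real terms of lower order, is hypoelliptic on $U$ [H].
- For $\zeta\in C_c^\infty(U)$ there are $\varepsilon,C_\zeta>0$ with $\|\zeta F\|_{H^\varepsilon}\le C_\zeta\big(\|F\|+\sum_k\|X_kF\|\big)$ [H].

Near any compact set, finitely many of our fields suffice. The first fact gives transitivity of $G$. The third gives the local compactness in Step 1. The limit $F$ there satisfies $Z_kF=0$ for all $k$, so it is smooth on $N$ and $G$-invariant, hence constant. In Step 3, the second fact replaces elliptic regularity. The rest is unchanged.

**The Kraichnan model.** On $\mathbb T^d$, take the fields

$$|z|^{-(d+\alpha)/2}\,b\cos(z\cdot x),\qquad |z|^{-(d+\alpha)/2}\,b\sin(z\cdot x).$$

Here $z$ runs over $\mathbb Z^d\setminus\{0\}$ up to sign, and $b$ runs over an orthonormal basis of $z^\perp$. For every $\alpha>0$ the tensor $a$ is finite and constant, so (C₀) holds.

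The span of these fields is $C^1$-dense in the smooth mean-zero divergence-free fields. Such a field can be supported in any small ball and have any prescribed value and trace-free derivative at the centre. To see this, write the corresponding affine field as $\sum_j\partial_j\omega_{ij}$ with $\omega$ skew-symmetric, and cut off $\omega$. This proves (A) and (B).

The estimates of Theorem 1 thus hold uniformly in $0<\kappa\le1$ for every $\alpha>0$, including the Kolmogorov value $4/3$. The argument of [GY] requires $\alpha>2$. For this model, mean-square mixing and stabilization for all $\alpha>0$ were already proved in [LTZ].
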